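\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\newtheorem{cmain}[main]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathcal{B}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\set}[1]{\left\{#1\right\}}

\begin{document}

\title[The two bifurcation sets in a multinacci base]{A short proof that the two bifurcation sets coincide in a multinacci base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37B10, Secondary: 28A78, 11A63}
\keywords{Bifurcation sets; beta transformation; first return map; self-similar set.}

\begin{abstract}
Consider the $\beta$-transformation with a hole $[0,t)$, where $\beta$ is a multinacci number. Baker and Kong proved that the survivor set and its Hausdorff dimension bifurcate at the same parameters $t$, and they described these parameters both by Lyndon words and by a local dimension property. We give a short and elementary proof of their theorem. The first return map to $[0,1/\beta)$ has full affine branches, and this reduces the dimension statements to Moran's formula. No use is made of entropy, of transitivity, or of the continuity of the dimension function.
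\end{abstract}

\maketitle

\section{Introduction}

For $\beta\in(1,2]$ let $T_\beta(x)=\beta x \pmod 1$ be the $\beta$-transformation of $[0,1)$, whose study goes back to R\'enyi \cite{Renyi} and Parry \cite{Parry}. The points whose orbits avoid a hole $[0,t)$ form the \emph{survivor set}
\[
K_\beta(t):=\set{x\in[0,1): T_\beta^n(x)\ge t~\forall n\ge0}.
\]
Write $\eta_\beta(t):=\dim_H K_\beta(t)$ for its Hausdorff dimension, with $\dim_H\emptyset=0$. The \emph{set-valued bifurcation set} and the \emph{dimension bifurcation set} are
\begin{align*}
\ee_\beta&:=\set{t\in[0,1): K_\beta(t')\ne K_\beta(t)~\forall t'>t},\\
\bb_\beta&:=\set{t\in[0,1): \eta_\beta(t')\ne\eta_\beta(t)~\forall t'>t}.
\end{align*}

Urba\'nski \cite{Urbanski} proved that $\bb_2=\ee_2$ and found the local dimension of this set. Carminati and Tiozzo \cite{CT} later recovered his main results for integer bases by combinatorics on words. Non-integer bases behave differently. Kalle, Kong, Langeveld and Li \cite{KKLL} showed that $\eta_\beta$ is always continuous, whereas $\ee_\beta$ has isolated points for almost every $\beta\in(1,2)$. So the inclusion $\bb_\beta\subseteq\ee_\beta$ is typically strict.

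Baker and Kong \cite{BK} proved that equality does hold when $\beta$ is a \emph{multinacci number}, that is, when
\begin{equation}\label{eq:multinacci}
\beta^{-1}+\beta^{-2}+\cdots+\beta^{-(m+1)}=1
\end{equation}
for some integer $m\ge1$. In such a base the quasi-greedy expansion of $1$ is $\delta(\beta)=(1^m0)^\infty$. Their result involves the following intervals. Here $\sigma$ is the left shift and $\prec$ is the lexicographic order.

\begin{definition}[\cite{BK}]\label{def:lyndon}
A word $s=s_1\ldots s_n\in\set{0,1}^n$ is \emph{$\beta$-Lyndon} if
\begin{enumerate}[{\rm(a)}]
\item $s_{j+1}\ldots s_n\succ s_1\ldots s_{n-j}$ for all $1\le j<n$, and
\item $\sigma^j(s^\infty)\prec\delta(\beta)$ for all $j\ge0$.
\end{enumerate}
Its \emph{$\beta$-Lyndon interval} is $[t_L,t_R)$, where $t_L=\sum_{i=1}^n s_i\beta^{-i}$ and $t_R=t_L/(1-\beta^{-n})$.
\end{definition}

The purpose of this paper is to give a simpler proof of their theorem and its corollary.

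\begin{main}[Baker and Kong]\label{main:1}
If $\beta$ is a multinacci number, then the $\beta$-Lyndon intervals $[t_L,t_R)$ are pairwise disjoint, and
\begin{align*}
\bb_\beta=\ee_\beta&=\left[0,1-\frac1\beta\right)\setminus\bigcup[t_L,t_R)\\
&=\set{t\in[0,1):\lim_{r\to0}\dim_H(\bb_\beta\cap(t,t+r))=\dim_HK_\beta(t)>0},
\end{align*}
the union running over all $\beta$-Lyndon intervals.
\end{main}

\begin{cmain}[Baker and Kong]\label{cor:1}
For a multinacci number $\beta$ and any $t\in[0,1)$,
\[
\dim_H(\ee_\beta\cap[t,1])=\dim_HK_\beta(t).
\]
\end{cmain}

The proof in \cite{BK} shows that the symbolic version of each $K_\beta(t_R)$ is a transitive subshift of finite type, so that its proper subshifts have smaller entropy. It then treats the other bifurcation parameters by approximation. It also takes from \cite{KKLL} the formula relating $\eta_\beta$ to entropy, the continuity of $\eta_\beta$, and the fact that $\overline{\ee_\beta}$ is a Cantor set. Allaart and Kong \cite{AK} have since extended Corollary \ref{cor:1} to all $\beta>1$, and have found the plateaus of $\eta_\beta$ and the local dimension of $\bb_\beta$ whenever $\delta(\beta)$ is eventually periodic. Their method is again based on entropy and transitivity. Kuang, Li and Xiao \cite{KLX} obtained an equation for $\eta_\beta(t)$, under a condition relating $t$ and $\delta(\beta)$, also by computing entropy.

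The proof below quotes only Parry's description of greedy expansions and Moran's formula. We pass to the first return map on $[0,1/\beta)$, which has full affine branches. Given $t\in\ee_\beta$, let $r_n$ be the right endpoint of the level $n$ cylinder of this map that contains $t$. The survivor set of the return map for the hole $[0,r_n)$ is self-similar, and its generating system gains new maps as $n$ grows. Each new map raises the dimension, which gives $t\in\bb_\beta$. Each new map also sends the previous self-similar set into $\ee_\beta$, which gives the local dimension. Periodic and non-periodic $t$ need not be distinguished.

Several of the ideas come from earlier work, the closest being that of Carminati and Tiozzo \cite{CT} on integer bases. They cut the interval to the right of $t$ into cylinders to obtain a countable iterated function system. They also put a Lyndon word in front of a survivor set to embed it in the bifurcation set, and conclude by continuity of the dimension. That a $\beta$-transformation induces a map with full branches is classical; see Dajani, Kraaikamp and Solomyak \cite{DKS}. What we add is the observation that this inducing respects the hole, so that the approach of \cite{CT} becomes available in multinacci bases, and that the finite subsystems alone give both the drop in dimension and the local dimension.

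Section \ref{sec:prelim} introduces the first return map and describes $\ee_\beta$ by $\beta$-Lyndon intervals. Theorem \ref{main:1} and Corollary \ref{cor:1} are proved in Section \ref{sec:proof}. Section \ref{sec:final} comments on the scope of the argument.

\section{Preliminaries and $\beta$-Lyndon intervals}\label{sec:prelim}

Fix $\beta$ and $m$ satisfying \eqref{eq:multinacci}, and write $T,K,\eta,\ee,\bb$ without the subscript $\beta$. The \emph{greedy expansion} $b(x)$ of $x\in[0,1)$ is the sequence of digits $b_i=\lfloor\beta T^{i-1}x\rfloor$, $i\ge1$. It satisfies $x=\sum_i b_i\beta^{-i}$ and $b(Tx)=\sigma(b(x))$. For a word $s=s_1\ldots s_n$ put
\[
f_s(y):=\sum_{i=1}^n s_i\beta^{-i}+\beta^{-n}y.
\]
Thus $x=f_s(T^nx)$ whenever $b(x)$ begins with $s$. These are the two classical results that we use.

\begin{theorem}[Parry \cite{Parry}]\label{th:parry}
The map $x\mapsto b(x)$ is strictly increasing on $[0,1)$. Its image consists of the sequences $c\in\set{0,1}^{\mathbb N}$ with $\sigma^j(c)\prec\delta(\beta)$ for all $j\ge0$.
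\end{theorem}

\begin{theorem}[Moran \cite{Moran}; see also \cite{Hutchinson}]\label{th:moran}
Let $J$ be a bounded interval. Let $g_1,\ldots,g_p$ be affine maps with slopes $\rho_1,\ldots,\rho_p\in(0,1)$ which send $J$ onto pairwise disjoint subintervals of $J$. Then the Hausdorff dimension of the limit set
\[
\bigcap_{\ell\ge1}\ \bigcup_{i_1,\ldots,i_\ell}g_{i_1}\circ\cdots\circ g_{i_\ell}(J)
\]
is the unique $d\ge0$ with $\rho_1^d+\cdots+\rho_p^d=1$.
\end{theorem}

Our interval $J$ will be half-open. The limit set then differs from the usual compact attractor by at most countably many endpoints, which does not affect the dimension.

The next lemma is well known (cf.~\cite{CT,KKLL,Urbanski}). We include its proof.

\begin{lemma}\label{lem:E}
Let $t\in[0,1)$.
\begin{enumerate}[{\rm(i)}]
\item If $K(t)\ne\emptyset$, then $K(t)$ has a least element $u\ge t$, and $K(u)=K(t)$.
\item $t\in\ee$ if and only if $t\in K(t)$. Consequently, $\ee\cap[t,1]\subseteq K(t)$.
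\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each $T^n$ is right-continuous, so $K(t)$ contains its infimum $u$. Since $T(K(t))\subseteq K(t)\subseteq[u,1)$, we have $K(t)\subseteq K(u)$. The reverse inclusion follows from $u\ge t$.

(ii) If $t\in K(t)$, then $t\in K(t)\setminus K(t')$ for all $t'>t$, so $t\in\ee$. If $t\notin K(t)$, then either $K(t)$ is empty, or $K(t)=K(u)$ with $u>t$. In both cases $t\notin\ee$.
\end{proof}

Let $J:=[0,1/\beta)$, and let $S$ be the first return map of $T$ to $J$.

\begin{lemma}\label{lem:return}
Every $T$-orbit enters $J$ within $m$ steps. There is a partition of $J$ into consecutive intervals $J_0,\ldots,J_m$, each of which is mapped by $S$ onto $J$ affinely, with slope $\beta^{k+1}$ on $J_k$. If $x\in J_k$, then $b(x)$ begins with $01^k0$. Moreover, $J_m=[1-1/\beta,1/\beta)$.
\end{lemma}

\begin{proof}
Put $a_k:=\beta^{-1}+\cdots+\beta^{-k}$. By \eqref{eq:multinacci} we have $0=a_0<a_1<\cdots<a_{m+1}=1$. On $J=[a_0,a_1)$ we have $Tx=\beta x$. For $1\le k\le m$ the branch $Tx=\beta x-1$ maps $[a_k,a_{k+1})$ onto $[a_{k-1},a_k)$. So the intervals $J_k:=[a_k/\beta,a_{k+1}/\beta)$ have the stated properties, the last one because $a_m/\beta=a_{m+1}-1/\beta$.
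\end{proof}

For $0\le t\le1/\beta$ let
\[
L(t):=\set{x\in J: S^nx\ge t~\forall n\ge0}.
\]
The hole $[0,t)$ lies in $J$, so $L(t)=K(t)\cap J$. By Lemma \ref{lem:return}, $K(t)$ is covered by $L(t)$ and its affine copies $f_{1^k}(L(t))$, $1\le k\le m$. Hence
\begin{equation}\label{eq:dimL}
\eta(t)=\dim_HL(t)\qquad\text{for } 0\le t\le 1/\beta.
\end{equation}
On $J_m$ the map $S$ multiplies the distance to $1/\beta$ by $\beta^{m+1}$, so no $S$-orbit stays in $J_m$. Thus $L(1-1/\beta)$ is empty, and so is $K(1-1/\beta)$. Lemma \ref{lem:E}(ii) now gives
\begin{equation}\label{eq:ES}
\ee=\set{t\in J: S^nt\ge t~\forall n\ge0}\subseteq[0,1-1/\beta).
\end{equation}

As in \cite{BK,CT}, we locate a parameter outside $\ee$ by the first time its orbit falls below its starting point. This also gives the disjointness of the $\beta$-Lyndon intervals.

\begin{lemma}\label{lem:lyndon}
The $\beta$-Lyndon intervals are pairwise disjoint, and $\ee=[0,1-1/\beta)\setminus\bigcup[t_L,t_R)$.
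\end{lemma}

\begin{proof}
For $t\in[0,1)\setminus\ee$, Lemma \ref{lem:E}(ii) gives a least $n\ge1$ with $T^nt<t$. Let $w(t)$ be the prefix of $b(t)$ of this length. For any word $s$ of length $n$, define $t_L$ and $t_R$ as in Definition \ref{def:lyndon}. Then $t_L=f_s(0)$, and $t_R$ is the fixed point of the increasing contraction $f_s$. So, if $b(t)$ begins with $s$, then $t=f_s(T^nt)\ge t_L$ and
\begin{equation}\label{eq:drop}
T^nt<t\quad\Longleftrightarrow\quad t\in[t_L,t_R).
\end{equation}

Suppose that $s$ is $\beta$-Lyndon and $t\in[t_L,t_R)$. By (b) and Theorem \ref{th:parry} we have $b(t_R)=s^\infty$ and $b(t_L)=s0^\infty$, so $b(t)$ begins with $s$. Then $T^nt<t$ by \eqref{eq:drop}, while $T^jt>t$ for $1\le j<n$ by (a). Hence $t\notin\ee$ and $s=w(t)$. This shows that the $\beta$-Lyndon intervals miss $\ee$ and are pairwise disjoint.

By \eqref{eq:ES} and \eqref{eq:drop} it remains to show that $s=s_1\ldots s_n:=w(t)$ is $\beta$-Lyndon for every $t\in[0,1-1/\beta)\setminus\ee$. Let $1\le j<n$. From $T^jt\ge t$ we get $s_{j+1}\ldots s_n\succcurlyeq s_1\ldots s_{n-j}$. If both sides were the same word $v$, then
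\[
f_v(T^nt)=T^jt\ge t=f_v(T^{n-j}t),
\]
and so $T^nt\ge T^{n-j}t\ge t$, which is false. This proves (a).

The word $s$ begins with $0$ and, by Theorem \ref{th:parry}, does not contain $1^{m+1}$. So $s^\infty$ does not contain $1^{m+1}$ either, and $\sigma^j(s^\infty)\preccurlyeq(1^m0)^\infty$ for all $j$. Equality for some $j$ would force $s^\infty=(01^m)^\infty$. Then $s$ would begin with $01^m$, and $t\in J_m$ by Lemma \ref{lem:return}, contrary to $t<1-1/\beta$. This proves (b).
\end{proof}

\section{Proof of Theorem \ref{main:1}}\label{sec:proof}

All the statements about dimension will follow from one proposition.

\begin{proposition}\label{prop:main}
If $t\in\ee$ and $t<t'<1$, then
\[
\eta(t')<\eta(t)=\dim_H(\ee\cap(t,t')).
\]
\end{proposition}

A \emph{cylinder of level $n\ge0$} is the image of $J$ under a composition of $n$ inverse branches of $S$. By Lemma \ref{lem:return} the cylinders of level $n$ are intervals of the form $[a,b)$ and of length at most $\beta^{-n}|J|$. They partition $J$, and each of them is a union of cylinders of level $n+1$. For $0\le j\le n$, the map $S^j$ sends a cylinder $C$ of level $n$ affinely and increasingly onto a cylinder of level $n-j$. Let $g_C:J\to C$ be the inverse of $S^n|_C$, and let $\rho_C\le\beta^{-n}$ be its slope.

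Fix $t\in\ee$, and let $r_n$ be the right endpoint of the cylinder of level $n$ containing $t$. Then
\[
1/\beta=r_0\ge r_1\ge r_2\ge\cdots,\qquad r_n>t,\qquad r_n\to t.
\]
For $n\ge1$ the possibly empty interval $[r_n,r_{n-1})$ is a union of cylinders of level $n$. Let $\W_n$ be the set of these cylinders. Then $\W_{\le n}:=\W_1\cup\cdots\cup\W_n$ is a finite partition of $[r_n,1/\beta)$, and $\W:=\bigcup_n\W_n$ is a partition of $(t,1/\beta)$. Note that $J_m\in\W_1$ by \eqref{eq:ES}. Also $\W_n\ne\emptyset$ for infinitely many $n$, because $t<r_n\to t$.

For $n\ge1$ define $d_n\in[0,1]$ by
\[
\sum_{C\in\W_{\le n}}\rho_C^{d_n}=1.
\]
Adding terms to this sum strictly increases the root. So $(d_n)$ is non-decreasing and not eventually constant, whence
\begin{equation}\label{eq:strict}
d_n<d:=\lim_{k\to\infty}d_k\qquad\text{for all }n\ge1.
\end{equation}

The inequalities $S^jt\ge t$ from \eqref{eq:ES} enter through the following observation.

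\begin{lemma}\label{lem:key}
If $x\in C\in\W_k$, then $S^jx\ge r_{k-j}$ for all $0\le j<k$.
\end{lemma}

\begin{proof}
The cylinder $C$ lies to the right of $t$, inside the cylinder of level $k-1$ containing $t$, and on the latter $S^j$ is strictly increasing. So every point of $S^j(C)$ exceeds $S^jt\ge t$. Thus $S^j(C)$ is a cylinder of level $k-j$ lying to the right of the one that contains $t$.
\end{proof}

\begin{lemma}\label{lem:dimension}
We have $\eta(r_n)=d_n$ for all $n\ge1$, and $\eta(t)=d$.
\end{lemma}

\begin{proof}
A point of $L(r_n)$ lies in some $C\in\W_{\le n}$, and so equals $g_C(y)$ for some $y\in L(r_n)$. Repeating this, we see that for every $\ell\ge1$ it lies in an interval
\begin{equation}\label{eq:interval}
g_{C_1}\circ\cdots\circ g_{C_\ell}(J)
\end{equation}
with $C_1,\ldots,C_\ell\in\W_{\le n}$. Conversely, if $x$ lies in such an interval, then Lemma \ref{lem:key}, applied to $C_1,\ldots,C_\ell$ in turn, gives $S^jx\ge r_n$ for all $0\le j<\ell$. So $L(r_n)$ is the limit set of $\set{g_C:C\in\W_{\le n}}$. By Theorem \ref{th:moran} and \eqref{eq:dimL} we get $\eta(r_n)=d_n$. Since $t<r_n$ for all $n$, it follows that $\eta(t)\ge d$.

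For the reverse inequality, remove from $L(t)$ the countably many points whose $S$-orbit hits $t$. The orbits of the remaining points stay in $(t,1/\beta)$. As above, for every $\ell$ these points are covered by the intervals \eqref{eq:interval} with $C_1,\ldots,C_\ell\in\W$, which have length at most $\beta^{-\ell}$. Since $d\ge d_n$, we have $\sum_{C\in\W_{\le n}}\rho_C^d\le1$ for all $n$. So the $d$-th powers of the lengths add up to
\[
|J|^d\Big(\sum_{C\in\W}\rho_C^d\Big)^\ell\le1.
\]
Letting $\ell\to\infty$ gives $\eta(t)=\dim_HL(t)\le d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
There are arbitrarily large $n$ with $r_n<t'$ and $\W_{n+1}\ne\emptyset$. Take such an $n$. By Lemma \ref{lem:dimension} and \eqref{eq:strict},
\[
\eta(t')\le\eta(r_n)=d_n<d=\eta(t).
\]

Next choose $C\in\W_{n+1}$, and let $x=g_C(y)$ with $y\in L(r_n)$. Since $x\in C$, we have $t<x<r_n$. For $1\le j\le n$, Lemma \ref{lem:key} gives $S^jx\ge r_{n+1-j}\ge r_n$. For $j>n$ we have $S^jx=S^{j-n-1}y\ge r_n$. Hence $S^jx>x$ for all $j\ge1$, and $x\in\ee$ by \eqref{eq:ES}. Together with Lemma \ref{lem:E}(ii) this shows that
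\[
g_C(L(r_n))\subseteq\ee\cap(t,t')\subseteq K(t).
\]
Therefore $d_n\le\dim_H(\ee\cap(t,t'))\le\eta(t)=d$, and we let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:1}]
The inclusion $\bb\subseteq\ee$ is immediate from the definitions, and Proposition \ref{prop:main} gives $\ee\subseteq\bb$. The assertions about $\beta$-Lyndon intervals are Lemma \ref{lem:lyndon}.

If $t\in\ee=\bb$, then Proposition \ref{prop:main} gives
\[
\dim_H(\bb\cap(t,t+r))=\eta(t)>\eta(t+r)\ge0\qquad\text{for all }0<r<1-t.
\]
So $t$ belongs to the last set in the theorem. If $t\notin\ee$, then by Lemma \ref{lem:E} the set $K(t)$ is empty or has a least element greater than $t$, and it contains $\bb\cap[t,1]$. Hence $\bb\cap(t,t+r)$ is empty for small $r>0$, and $t$ does not belong to that set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
We have $\ee\cap[t,1]\subseteq K(t)$, so only the lower bound needs proof, and we may assume $K(t)\ne\emptyset$. Let $u=\min K(t)$. By Lemma \ref{lem:E} we have $u\in K(t)=K(u)$, and so $u\in\ee$. Proposition \ref{prop:main} gives
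\[
\dim_H(\ee\cap[t,1])\ge\dim_H(\ee\cap(u,1))\ge\eta(u)=\eta(t).\qedhere
\]
\end{proof}

\section{Final remarks}\label{sec:final}

It is also shown in \cite{BK} that the $\beta$-Lyndon intervals cover almost all of $[0,1-1/\beta)$. This follows from Proposition \ref{prop:main} at the point $0\in\ee$. Indeed, for every $t>0$ we get $\dim_H(\ee\cap[t,1])\le\eta(t)<\eta(0)=1$, so $\ee$ is a Lebesgue null set, and Lemma \ref{lem:lyndon} applies.

The proof covers the limiting base $\beta=2$ as well. No inducing is needed there: take $J=[0,1)$ and $S=T_2$, with branches on $[0,1/2)$ and $[1/2,1)$, and read $1$ for $1/\beta$ wherever it denotes the right endpoint of $J$. In the last step of Lemma \ref{lem:lyndon}, condition (b) holds because $\delta(2)=1^\infty$ and $s$ begins with $0$.

If $\beta\in(1,2)$ is not a multinacci number, then the last branch of the first return map to $[0,1/\beta)$ is not full. So the argument does not apply as it stands, and it does not replace the analysis of general bases in \cite{AK}.

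\end{document}
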